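\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{prob}[theo]{Problem}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\defeq}{\coloneqq}
\newcommand{\bl}{\mathsf{blank}}
\newcommand{\emphd}[1]{\textbf{#1}}

\title{Counting colorings of triangle-free graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Molloy showed that $(1+o(1))\Delta/\log\Delta$ colors suffice for any triangle-free graph of maximum degree $\Delta$. Bernshteyn, Brazelton, Cao, and Kang strengthened this to a counting result: if the graph has $n$ vertices and $m$ edges, $q \geq (1+\epsilon)\Delta/\log\Delta$, and $\Delta$ is large, then there are at least
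\[
    \left(1-\frac1q\right)^m ((1-\delta)q)^n
\]
proper $q$-colorings, where $\delta = 4e^{\Delta/q}/q$, and the same is true for DP-colorings. We give a short, self-contained proof of their theorem, including the DP-coloring version, with $\delta$ halved and with an explicit condition on $\Delta$ and $q$. It rests on the inequality $1+x \leq e^x$ and linearity of expectation. It uses no concentration inequality and no Local Lemma, and, unlike the short proofs of Molloy's bound by Hurley and Pirot and by Martinsson, it does not treat vertices with few available colors separately.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting colorings}

We work with finite simple graphs and natural logarithms. Johansson \cite{Johansson} proved that forbidding triangles lowers the greedy bound $\Delta+1$ on the chromatic number of a graph of maximum degree $\Delta$ to $O(\Delta/\log\Delta)$, and Molloy \cite{Molloy} sharpened this to $(1+o(1))\Delta/\log\Delta$. Bernshteyn, Brazelton, Cao, and Kang then estimated the number $c(G,q)$ of proper $q$-colorings throughout Molloy's range:

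\begin{theo}[{Bernshteyn--Brazelton--Cao--Kang \cite[Theorem 1.2]{BBCK}}]\label{theo:main}
Let $\epsilon>0$, let $\Delta$ be sufficiently large in terms of $\epsilon$, and let $q \geq (1+\epsilon)\Delta/\log\Delta$ be an integer. Put $\delta \defeq 4e^{\Delta/q}/q$. Every triangle-free graph $G$ with $n$ vertices, $m$ edges, and maximum degree at most $\Delta$ satisfies
\begin{equation}\label{eq:main}
    c(G,q) \,\geq\, \left(1-\frac1q\right)^m ((1-\delta)q)^n.
\end{equation}
\end{theo}

Without the factor $(1-\delta)^n$, the right-hand side is the count one would get if the edges imposed independent constraints. Random regular graphs show that only this factor can be improved \cite[Theorem 1.3]{BBCK}. The purpose of this note is to give a simpler proof of Theorem~\ref{theo:main}.

\subsection{Counting DP-colorings}

The bound \eqref{eq:main} is proved in \cite[Theorem 1.8]{BBCK} for DP-colorings, a generalization of list colorings due to Dvo\v{r}\'ak and Postle \cite{DP}. We work in the same generality.

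\begin{defn}
A \emphd{$q$-fold DP-cover} $\mathcal{H}=(L,H)$ of a graph $G$ consists of a graph $H$, whose vertices are called \emphd{colors}, and a partition of $V(H)$ into independent sets $L(v)$ of size $q$, one for each $v \in V(G)$. The edges between $L(u)$ and $L(v)$ must form a matching, and there may be none unless $uv \in E(G)$. A \emphd{proper $\mathcal{H}$-coloring} of a set $U \subseteq V(G)$ is a choice of pairwise non-adjacent colors $f(u) \in L(u)$ for $u \in U$. When $U = V(G)$, we call it a proper $\mathcal{H}$-coloring of $G$.
\end{defn}

Ordinary $q$-colorings arise when $H$ consists of $q$ disjoint copies of $G$ and $L(v)$ is the set of copies of $v$. We prove the following explicit statement:

\begin{theo}\label{theo:DP}
Let $\Delta$ and $q$ be positive integers, put $\delta \defeq 4e^{\Delta/q}/q$, and assume that
\begin{equation}\label{eq:hyp}
    \delta\,(1+\Delta/q)^2 \,\leq\, 1.
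\end{equation}
Let $G$ be a triangle-free graph with $n$ vertices, $m$ edges, and maximum degree at most $\Delta$, and let $\mathcal{H}$ be a $q$-fold DP-cover of $G$. Then the number of proper $\mathcal{H}$-colorings of $G$ is at least
\begin{equation}\label{eq:DP}
    e^{-m/q}\left(\frac{q}{1+\delta/2}\right)^n.
\end{equation}
\end{theo}

Theorem~\ref{theo:DP} implies Theorem~\ref{theo:main} and its DP-coloring version. Indeed, for all $q \geq (1+\epsilon)\Delta/\log\Delta$, the left-hand side of \eqref{eq:hyp} is at most $4(1+\log\Delta)^3\Delta^{-\epsilon/(1+\epsilon)}$, which is below $1$ once $\Delta$ is large in terms of $\epsilon$. Since $e^{-1/q} \geq 1-1/q$ and $1/(1+\delta/2) \geq 1-\delta/2$, the bound \eqref{eq:DP} gives \eqref{eq:main}, even with $\delta/2$ in place of $\delta$.

\subsection{Overview of the proof}

Write $V \defeq V(G)$, let $c(U)$ be the number of proper colorings of a set $U \subseteq V$, and put $\ell \defeq 2/\delta$. We establish two facts:
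\begin{enumerate}[label=(F\arabic*)]
    \item\label{F1} There are many partial colorings: $\sum_{U \subseteq V} c(U) \geq e^{-m/q}q^n$.
    \item\label{F2} Adding any vertex to any set $U$ multiplies $c(U)$ by at least $\ell$.
\end{enumerate}
By \ref{F2} and the binomial theorem, the sum in \ref{F1} is at most $(1+1/\ell)^n c(V)$, and \eqref{eq:DP} follows.

Fact \ref{F1} is the first step of the original proof \cite[Lemma 3.2 and Corollary 3.3]{BBCK}, and the coupon-collector calculation behind it is Molloy's \cite{Molloy}. From there, Bernshteyn et al.\ single out a class of ``good'' partial colorings. They show that this class is large using negative correlation, two Chernoff bounds, and an induction in the style of Rosenfeld \cite{Rosenfeld}. They then complete each good coloring with the Lov\'asz Local Lemma and finish by double counting. Our binomial sum is a version of that double counting, and \ref{F2} replaces all the steps in between.

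Growth bounds such as \ref{F2}, proved by Rosenfeld's induction and by resampling a neighborhood in a uniformly random coloring, are due to Hurley and Pirot \cite{HP1,HP2}. Their argument, simplified by Martinsson \cite{Martinsson} and adapted by Kang and Rosenfeld \cite{KR}, gives the simplest earlier proof of Molloy's bound that we know of. It fixes a threshold $t$, shows that a neighbor has at most $t$ available colors with probability at most $t/\ell$, and discards the colors used on such neighbors. It then applies convexity to the random set of remaining colors, and finally controls the size of that set. Hurley and Pirot also derive a count \cite[Theorem 3]{HP1}, which matches \eqref{eq:main} to first order in the exponent when $q \sim \Delta/\log\Delta$ but does not reach the error term $\delta$.

We keep their induction and their resampling step, and make two changes. First, we remove the threshold. A neighbor with $1/x$ available colors avoids a given one with probability $1/(1+x)$ if it may stay uncolored, and with probability $1-x$ if it may not. These differ by the factor $1-x^2$, and the expectation of $x^2$ is bounded by a direct count. One calculation therefore yields both \ref{F1} and a linear recursive inequality for $c(U)$, from which \ref{F2} is immediate. Second, we use \ref{F2} only to compare partial colorings with total ones. A constant factor lost in $\ell$ then costs only a constant factor in $\delta$, so no parameter has to be tuned.

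\section{Analytic preliminaries}

We need linear lower bounds for two products. They come from the familiar device of replacing the exponential function by a tangent line, as in the proof of Jensen's inequality.

\begin{lemma}\label{lemma:products}
If $a \geq 0$ and $x_1, \ldots, x_k \in [0,1]$, then
\begin{align}
    \prod_i \frac{1}{1+x_i} \,&\geq\, e^{-a}\Bigl(1+a-\sum_i x_i\Bigr), \label{eq:A}\\
    \prod_i (1-x_i) \,&\geq\, e^{-a}\Bigl(1+a-\sum_i x_i-(1+a)\sum_i x_i^2\Bigr). \label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
Let $\rho \defeq \sum_i x_i$. Using $1+x \leq e^x$ twice, we get $\prod_i (1+x_i)^{-1} \geq e^{-\rho} \geq e^{-a}(1+a-\rho)$, which is \eqref{eq:A}. Multiplying this by $w \defeq \prod_i(1-x_i^2) \geq 0$ gives
\[
    \prod_i (1-x_i) \,\geq\, e^{-a}\bigl((1+a)w-\rho w\bigr),
\]
and \eqref{eq:B} follows because $1-\sum_i x_i^2 \leq w \leq 1$.
\end{proof}

\section{Proof of Theorem~\ref{theo:DP}}

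\subsection{Standing assumptions and notation}

Let $\Delta$, $q$, $\delta$, $G$, and $\mathcal{H}=(L,H)$ be as in Theorem~\ref{theo:DP}. From now on, ``coloring'' means ``proper $\mathcal{H}$-coloring.'' We write $V \defeq V(G)$, denote the neighborhood of $v$ in $G$ by $N(v)$, and abbreviate $U \cup \{v\}$ and $U \setminus \{u\}$ to $U+v$ and $U-u$.

A \emphd{partial coloring} of $U \subseteq V$ is a coloring of some subset of $U$; the other vertices of $U$ are said to receive the value $\bl$. Let $c(U)$ and $p(U)$ be the numbers of colorings and of partial colorings of $U$, so that
\[
    p(U) \,=\, \sum_{W \subseteq U} c(W) \qquad\text{and}\qquad c(\varnothing) \,=\, p(\varnothing) \,=\, 1.
\]
For a partial coloring $f$ and a vertex $u$, colored or not, let $L_f(u)$ be the set of colors in $L(u)$ that are adjacent to no color used by $f$. This set depends only on the restriction of $f$ to $N(u)$.

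\subsection{Adding one vertex}

The next lemma is the only place where we use that $G$ is triangle-free. Part \ref{item:partial} is \cite[Lemma 3.2]{BBCK}; we reprove it along with part \ref{item:total}.

\begin{lemma}\label{lemma:step}
Let $U \subseteq V$ and $v \in V \setminus U$, and put $N \defeq N(v) \cap U$. For every real $a \geq |N|/q$:
\begin{enumerate}[label={\upshape(\alph*)}, itemsep=4pt]
    \item\label{item:partial} $p(U+v) \geq e^{-a}\, q\, p(U)$;
    \item\label{item:total} $c(U+v) \geq e^{-a}\bigl(q\,c(U)-(1+a)\sum_{u \in N} c(U-u)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{item:partial}, let $f$ be a uniformly random partial coloring of $U$. For \ref{item:total}, which is trivial if $c(U)=0$, let $f$ be a uniformly random coloring of $U$. In both cases, pick $\alpha \in L(v)$ uniformly at random and independently of $f$, and set
\[
    \pi \,\defeq\, \P[\alpha \in L_f(v)].
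\]
Whenever $\alpha \in L_f(v)$, we can extend $f$ by giving $v$ the color $\alpha$, and distinct pairs $(f,\alpha)$ give distinct extensions. Hence $p(U+v) \geq \pi q\,p(U)$ in case \ref{item:partial}, and $c(U+v) \geq \pi q\,c(U)$ in case \ref{item:total}. It remains to bound $\pi$.

For $u \in N$, define
\[
    x_u \,\defeq\,
    \begin{cases}
        1/|L_f(u)| & \text{if $\alpha$ is adjacent to a color in $L_f(u)$},\\
        0 & \text{otherwise}.
    \end{cases}
\]
The edges between $L(u)$ and $L(v)$ form a matching, so, for each fixed $f$, at most $|L_f(u)|$ of the $q$ choices of $\alpha$ make $x_u$ nonzero. Thus $\E[x_u] \leq 1/q$, and
\begin{equation}\label{eq:first}
    \sum_{u \in N} \E[x_u] \,\leq\, a.
\end{equation}

Now condition on $\alpha$ and on the restriction of $f$ to $U \setminus N$. As $G$ is triangle-free, $N$ is an independent set, so this determines $L_f(u)$ and $x_u$ for every $u \in N$. For the same reason, the values $f(u)$ for $u \in N$ are conditionally independent, each being uniform on $L_f(u) \cup \{\bl\}$ in case \ref{item:partial} and on $L_f(u)$ in case \ref{item:total}. Exactly one of these options is adjacent to $\alpha$ if $x_u \neq 0$, and none is if $x_u = 0$. The conditional probability that $\alpha \in L_f(v)$ is therefore
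\[
    \prod_{u \in N} \frac{1}{1+x_u} \quad\text{in case \ref{item:partial}}, \qquad\qquad \prod_{u \in N}(1-x_u) \quad\text{in case \ref{item:total}}.
\]
We apply Lemma~\ref{lemma:products}, take expectations, and use \eqref{eq:first}. In case \ref{item:partial} this gives $\pi \geq e^{-a}$, as required. In case \ref{item:total} it gives
\begin{equation}\label{eq:pi}
    \pi \,\geq\, e^{-a}\Bigl(1-(1+a)\sum_{u \in N}\E[x_u^2]\Bigr).
\end{equation}
Here $L_f(u)$ is nonempty, since it contains $f(u)$. Averaging over $\alpha$ as before, we obtain
\begin{equation}\label{eq:second}
    q\,c(U)\,\E[x_u^2] \,\leq\, \sum_{f} \frac{1}{|L_f(u)|} \,\leq\, c(U-u),
\end{equation}
where the sum is over all colorings $f$ of $U$. For the last inequality, note that a coloring $h$ of $U-u$ has exactly $|L_h(u)|$ extensions $f$ to $U$, each with $L_f(u)=L_h(u)$, so together they contribute at most $1$ to the sum. Multiplying \eqref{eq:pi} by $q\,c(U)$ and substituting \eqref{eq:second} proves \ref{item:total}.
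\end{proof}

\subsection{Counting partial and total colorings}

Facts \ref{F1} and \ref{F2} follow from the two parts of Lemma~\ref{lemma:step}.

\begin{corl}\label{corl:partial}
We have $p(V) \geq e^{-m/q}q^n$.
\end{corl}

\begin{proof}
Starting from $\varnothing$, add the vertices of $G$ one at a time, and apply Lemma~\ref{lemma:step}\ref{item:partial} with $a=|N|/q$ at each step. The $n$ values of $|N|$ add up to $m$.
\end{proof}

\begin{corl}\label{corl:growth}
Let $\ell \defeq 2/\delta$. Then $c(U+v) \geq \ell\,c(U)$ for all $U \subseteq V$ and $v \in V \setminus U$.
\end{corl}

\begin{proof}
Put $a \defeq \Delta/q$. Then $qe^{-a}=2\ell$, and \eqref{eq:hyp} gives $a(1+a) \leq 1/\delta = \ell/2$. By induction on $|U|$, we may assume that $c(U-u) \leq c(U)/\ell$ for every $u \in U$; this is vacuous when $U=\varnothing$. Since $v$ has at most $\Delta = aq$ neighbors, Lemma~\ref{lemma:step}\ref{item:total} yields
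\[
    c(U+v) \,\geq\, qe^{-a}\left(1-\frac{a(1+a)}{\ell}\right)c(U) \,\geq\, \ell\,c(U). \qedhere
\]
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{theo:DP}}

By Corollary~\ref{corl:growth}, every set $W \subseteq V$ satisfies $c(W) \leq \ell^{-|V \setminus W|}\,c(V)$. Together with Corollary~\ref{corl:partial}, this gives
\[
    e^{-m/q}q^n \,\leq\, \sum_{W \subseteq V} c(W) \,\leq\, c(V)\sum_{W \subseteq V}\ell^{-|V \setminus W|} \,=\, \left(1+\frac{\delta}{2}\right)^n c(V),
\]
so $c(V)$ is at least \eqref{eq:DP}. \qed

\section{Open problems}

Bernshteyn et al.\ ask whether the error term $\delta$ can be improved asymptotically \cite[Problem 5.2]{BBCK}. When $q$ is much larger than $\Delta$, it can. Under the assumptions of Theorem~\ref{theo:DP}, Lemma~\ref{lemma:step}\ref{item:total} with $a=|N|/q$ and Corollary~\ref{corl:growth} give
\[
    c(U+v) \,\geq\, e^{-|N|/q}(1-\delta')\,q\,c(U), \qquad\text{where}\quad \delta' \,\defeq\, \frac{\Delta}{q}\left(1+\frac{\Delta}{q}\right)\frac{\delta}{2} \,\leq\, \frac12.
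\]
Adding the vertices one at a time, we get $c(V) \geq e^{-m/q}((1-\delta')q)^n$, and $\delta'=o(\delta)$ as $q/\Delta \to \infty$. This argument does not involve partial colorings at all. However, when $q$ is of order $\Delta/\log\Delta$, the error $\delta'$ exceeds $\delta$ by a factor of order $\log^2\Delta$, which is why we used \ref{F1}. In that range we gain only a constant factor, and we leave the following case of their question open:

\begin{prob}
For fixed $\epsilon>0$ and $q=\lceil(1+\epsilon)\Delta/\log\Delta\rceil$, does \eqref{eq:main} hold with $\delta$ replaced by a quantity that is $o(e^{\Delta/q}/q)$ as $\Delta \to \infty$?
\end{prob}

\end{document}
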